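\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sZ}{\mathscr{Z}}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nullity}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\newcommand{\ends}{\#\mathrm{ends}}

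\begin{document}

\title[Hadamard matrices and the index of minimal hypersurfaces]{Hadamard matrices and the index of minimal hypersurfaces in $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study complete connected two-sided minimal hypersurfaces of finite total curvature immersed in $\RR^n$, $n\ge 4$. We show that a non-flat one has Morse index at least $1+(\ends+b_1-2)/(m-1)$, where $m\ge n$ is the order of any Hadamard matrix. The denominator can be taken to be at most $2n-3$ and asymptotic to $n$. The best previous denominator for general $n$ was $n(n-1)/2$. The estimate has no nullity term, does not require embeddedness, and is an equality for the catenoid. It follows that, in every dimension, the catenoid is the only such immersion of index one. For $n\le 6$ we also bound the total curvature and all mod $2$ Betti numbers by a multiple of the square of the index.
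\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^{n-1}$ be a complete two-sided minimal hypersurface immersed in $\RR^n$, with second fundamental form $A$. Its stability form and its Jacobi operator are
\[Q(f,f)=\int_\Sigma|\nabla f|^2-|A|^2f^2,\qquad J=\Delta+|A|^2 .\]
The Morse index $\ind(\Sigma)$ is the largest dimension of a space of compactly supported functions on which $Q$ is negative definite. We are interested in how much topology a given index allows.

In $\RR^3$, Ros \cite{Ros} bounded the genus by the index, using the components of harmonic $1$-forms as test functions. Chodosh and Maximo \cite{CM} refined this. For a surface of genus $g$ with $k$ embedded ends they obtained
\begin{equation}\label{CM}
\ind(\Sigma)\ge \tfrac13(2g+4k-5).
\end{equation}

Now let $n\ge 4$, and suppose that $\Sigma$ is connected and has finite total curvature, $\int_\Sigma|A|^{n-1}<\infty$. Then $\Sigma$ is a closed manifold $\bar\Sigma$ with one point removed for each end. Building on work of Savo \cite{Savo}, C. Li \cite{Li} proved
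\begin{equation}\label{Li}
\ind(\Sigma)+\nul(\Sigma)\ge \frac{2}{n(n-1)}\left(\ends+b_1(\bar\Sigma)-1\right).
\end{equation}
He traded the nullity for an additive constant when $n=4$ or when the principal curvatures are distinct at some point, and conjectured that this is always possible for $4\le n\le 7$.

Recently Chodosh and Gianocca \cite{CG} showed that an embedded $\Sigma$ of index one is a catenoid. With their methods, J. Li \cite{JLi} proved that a non-flat embedded $\Sigma$ satisfies
\begin{equation}\label{JLi}
\ind(\Sigma)\ge 1+\frac{2}{n(n-1)}\left(\ends+b_1(\bar\Sigma)-2\right).
\end{equation}
The coefficient in \eqref{JLi} has been raised to $1/3$ for $n=4$ \cite[Theorem 10.2]{CG} and to $1/7$ for $n=8$ \cite[Theorem 1.2]{JLi}, by means of self-dual forms and of the Cayley form. In these two dimensions the same papers classify immersions of index one. The final remark of \cite{JLi} explains why the two dimensions are special: a family of test functions of this kind with only $n-1$ members parallelizes $S^{n-1}$.

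In this paper we get around that obstruction. We use $1$-forms with values in a subspace of a Clifford module, chosen by means of a Hadamard matrix. Recall that a Hadamard matrix of order $m$ is an $m\times m$ matrix with entries $\pm1$ and orthogonal columns. Let
\[m(n)=\min\{m\ge n:\ \text{there is a Hadamard matrix of order } m\}.\]
Every power of $2$ is such an order, so $m(n)\le 2n-2$. So is $q+1$ for every prime $q\equiv 3\pmod 4$ \cite{Paley}, and hence $m(n)/n\to1$ by the prime number theorem for arithmetic progressions. Moreover $m(n)=4\lceil n/4\rceil$ for $4\le n\le 664$, see \cite{KT}.

\begin{theo}\label{main}
Let $n\ge4$, and let $\Sigma^{n-1}$ be a non-flat, complete, connected, two-sided minimal hypersurface immersed in $\RR^n$ with finite total curvature. Then
\[\ind(\Sigma)\ \ge\ 1+\frac{\ends+b_1(\bar\Sigma)-2}{m(n)-1}\ \ge\ 1+\frac{\ends+b_1(\bar\Sigma)-2}{2n-3}.\]
\end{theo}

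Equality holds for the catenoid, whose index is one \cite{TZ}. The theorem improves the order of the coefficient in \eqref{Li} and \eqref{JLi} from $n^{-2}$ to $n^{-1}$, and it proves C. Li's conjecture for immersions in all dimensions. For embedded hypersurfaces it coincides with the known estimate when $n=4,8$, and it has a smaller denominator for every other $n$:
\[
\begin{array}{c|cccccccc}
n&4&5&6&7&8&9&12&100\\ \hline
\text{\cite{CG}, \cite{JLi} (embedded)}&3&10&15&21&7&36&66&4950\\
\text{Theorem \ref{main} (immersed)}&3&7&7&7&7&11&11&99
\end{array}
\]

Theorem \ref{main} comes from a more precise statement. Define $\ind_\infty(\Sigma)$ like the index, but allow all smooth functions that are locally constant outside a compact set.

\begin{theo}\label{precise}
Let $\Sigma$ be as in Theorem \ref{main}, and let $p$ be the dimension of the span of the limiting normals of its ends. Then
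\begin{align}
\ind_\infty(\Sigma)&\ge \ends-1+\frac{\ends+b_1(\bar\Sigma)-2}{m(n)-1},\label{extended}\\
\ind(\Sigma)&\ge \max\{1,p-1\}+\frac{\ends+b_1(\bar\Sigma)-2}{m(n)-1}.\label{withp}
\end{align}
\end{theo}

For surfaces in $\RR^3$ the two indices agree \cite{FC}. With $m=4$ and $b_1=2g$, the right side of \eqref{extended} is exactly that of \eqref{CM}. Thus \eqref{extended} extends the Chodosh--Maximo inequality to higher dimensions.

We give two applications. The first removes embeddedness from the theorem of Chodosh and Gianocca. This was previously known for $n=4$ and $n=8$.

\begin{theo}\label{indexone}
For $n\ge 4$, a complete connected two-sided minimal hypersurface immersed in $\RR^n$ with finite total curvature and index $1$ is a catenoid. For $n\le 6$ the assumption on the total curvature can be omitted.
\end{theo}

The second concerns the topology that $1$-forms do not detect. For hypersurfaces with an area bound, Chodosh--Ketover--Maximo \cite{CKM} proved finiteness of diffeomorphism types under an index bound. Song \cite{Song} bounded the Betti numbers linearly in the index, with a constant depending on the area. In low dimensions we obtain a bound with no area hypothesis.

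\begin{theo}\label{total}
There are absolute constants $C,C'$ such that every complete connected two-sided minimal hypersurface of finite index immersed in $\RR^n$, $4\le n\le 6$, satisfies
\[\sum_{i\ge1}b_i(\Sigma;\ZZ_2)\le C\int_\Sigma|A|^{n-1}\le C'\,\ends\cdot\ind(\Sigma)\le 7C'\ind(\Sigma)^2.\]
\end{theo}

Several ingredients of the proof come from earlier work. Our test functions generalize the components of $\nu\wedge\xi$ used in \cite{Savo} and \cite{Li}. Three ideas are due to Chodosh and Gianocca \cite{CG}: to use fewer components, to admit bounded test functions by subtracting translation and dilation Jacobi fields, and to treat the equality case along one end. The hypersurface Dirac operator goes back to Witten \cite{Witten}. The new ingredients are the use of the module in Lemma \ref{module}, a first order elliptic system that replaces the equation for harmonic forms, and a rigidity argument for vector valued forms that applies on any end.

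We do not know the optimal coefficient in Theorem \ref{main}. In particular we have not been able to decide whether $\ind(\Sigma)\ge\ends+b_1(\bar\Sigma)-1$ always holds. The coefficient $1/(n-1)$, which we reach whenever $n$ is the order of a Hadamard matrix, is the limit of our method; see Remark \ref{limit}.

\section{Spectral properties of the stability form}

Until the end of Section \ref{secrigidity}, $\Sigma$ is as in Theorem \ref{main}. We write
\[k=\ends,\qquad \ell=k+b_1(\bar\Sigma)-1,\qquad m=m(n).\]
Let $\nu$ be the unit normal and $S=-d\nu$ the shape operator, so that $A(X,Y)=\bangle{SX,Y}$ and $\Ric=-S^2$. The coordinate functions are harmonic. The components of $\nu$ and the function $\bangle{x,\nu}$ are Jacobi fields.

Finite total curvature implies that $\Sigma$ is regular at infinity (\cite{Anderson}, \cite{Tysk}, \cite{Schoen}; see also the appendix of \cite{Li}). Thus on each end $E_\alpha$ the normal has a limit $\nu_\alpha$, and $E_\alpha$ is the graph over the exterior of a ball in $\nu_\alpha^\perp$ of a function
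\begin{equation}\label{graph}
v_\alpha(y)=h_\alpha+a_\alpha r^{3-n}+O_*(r^{2-n}),\qquad r=|y|.
\end{equation}
Here $f=O_*(r^s)$ means that $D^jf=O(r^{s-j})$ for all $j\ge 0$. In particular $\nu-\nu_\alpha=O(r^{2-n})$ and $|A|=O(r^{1-n})$. The sphere $\{r=R\}$ has area $O(R^{n-2})$, so boundary integrals of terms of size $O(|A|)$ tend to zero.

Let $\cB_0$ be the completion of $C_c^\infty(\Sigma)$ in the norm $\|\nabla f\|_{L^2}$. By the Michael--Simon inequality \cite{MS}, $\cB_0\subset L^{2^*}$ with $2^*=2(n-1)/(n-3)$. Since $|A|$ is bounded and lies in $L^{n-1}$, H\"older's inequality and Rellich's theorem show that
\begin{equation}\label{compact}
f\mapsto|A|f\quad\text{is compact from $\cB_0$ to $L^2$.}
\end{equation}
Choose smooth functions $\theta_\alpha$ supported in $E_\alpha$ and equal to $1$ far out on $E_\alpha$, and set
\[\cB=\cB_0\oplus\Span\{\theta_1,\dots,\theta_k\}.\]
We call the coefficient of $\theta_\alpha$ the limit on $E_\alpha$. By a cutoff argument, a smooth function equal to $c_\alpha+O_*(r^{3-n})$ on each $E_\alpha$ belongs to $\cB$ and has limits $c_\alpha$. Multiplication by a component of $\nu$ is bounded on $\cB_0$ and on $\cB$.

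The form $Q$ is continuous on $\cB$. Smooth functions that are locally constant outside a compact set are dense in $\cB$. Hence the index of $Q$ is $\ind(\Sigma)$ on $\cB_0$ and $\ind_\infty(\Sigma)$ on $\cB$, and both are finite by \eqref{compact}. For functions with values in a Euclidean space, $Q$ denotes the sum over orthonormal components.

\begin{lemm}\label{count}
Let $V$ be a finite dimensional Euclidean space, and let $\cK\subset\cB\otimes V$ be a finite dimensional subspace on which $Q\le0$. Let $\cK_0$ consist of the $\psi\in\cK$ with $Q(\psi,\cdot)=0$ on $\cB\otimes V$. Then
\[\dim\cK-\dim\cK_0\le\ind_\infty(\Sigma)\cdot\dim V.\]
\end{lemm}

\begin{proof}
Let $\cN\subset\cB$ be a negative definite subspace of maximal dimension, and $\cN'$ its $Q$-orthogonal complement. Then $\cB=\cN\oplus\cN'$ and $Q\ge0$ on $\cN'$. If $\psi\in\cK\cap(\cN'\otimes V)$, then $Q(\psi,\psi)=0$. By the Cauchy--Schwarz inequality $\psi$ is $Q$-orthogonal to $\cN'\otimes V$, so $\psi\in\cK_0$. This intersection has codimension at most $\dim\cN\cdot\dim V$ in $\cK$.
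\end{proof}

The next proposition repackages arguments from Sections 4 and 10 of \cite{CG}.

\begin{prop}\label{compare}
We have $k\ge2$ and $\ind(\Sigma)\ge\ind_\infty(\Sigma)-k+\max\{2,p\}$.
\end{prop}

\begin{proof}
We will find a space $\cJ\subset\cB$ of Jacobi fields, of dimension $\max\{2,p\}$, with $\cJ\cap\cB_0=0$ and $Q\ge0$ on $\cJ$. A Jacobi field in $\cB$ is $Q$-orthogonal to $\cB_0$. Hence $Q$ has index $\ind(\Sigma)$ on $\cB_0\oplus\cJ$. This space has codimension $k-\dim\cJ$ in $\cB$, and both claims follow.

For $c\in\RR^n$, the Jacobi field $\bangle{\nu,c}\in\cB$ has limits $\bangle{\nu_\alpha,c}$ and gradient $O(|A|)$. Integration by parts shows that it is $Q$-orthogonal to all of $\cB$. If $p\ge2$, take $\cJ=\{\bangle{\nu,c}:c\in\Span\{\nu_1,\dots,\nu_k\}\}$.

If $p=1$, all the $\nu_\alpha$ equal $\pm e$ for a unit vector $e$. On $E_\alpha$ we have $\bangle{x,e}=\pm v_\alpha$, and by \eqref{graph}
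\[Z:=\bangle{x,\nu}=h_\alpha+(n-2)a_\alpha r^{3-n}+O_*(r^{2-n}).\]
So $Z\in\cB$. Integrating by parts, once for $Z$ and once for the harmonic function $\bangle{x,e}$, we get
\[Q(Z,Z)=(n-2)(3-n)|S^{n-2}|\sum_\alpha h_\alpha a_\alpha=(n-2)\int_\Sigma|\nabla\bangle{x,e}|^2>0.\]
Take $\cJ=\Span\{\bangle{\nu,e},Z\}$. If $f=s\bangle{\nu,e}+tZ$ lies in $\cB_0$, then $0=Q(f,f)=t^2Q(Z,Z)$. So $t=0$, and then $s=0$ because the limits of $f$ vanish.
\end{proof}

\section{Clifford modules and the Dirac operator of $\Sigma$}

The Hadamard matrix enters only through the following lemma.

\begin{lemm}\label{module}
There are a Euclidean space $U$, a subspace $W\ne0$ with $\dim U=m\dim W$, and a linear action $u\mapsto a\cdot u$ of the vectors $a\in\RR^n$ by symmetric endomorphisms of $U$, such that
\begin{align}
a\cdot b\cdot u+b\cdot a\cdot u&=2\bangle{a,b}u&&\text{for }u\in U,\label{clifford}\\
\bangle{a\cdot w,b\cdot w'}&=\bangle{a,b}\bangle{w,w'}&&\text{for }w,w'\in W.\label{isometry}
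\end{align}
\end{lemm}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be anticommuting symmetric involutions of a Euclidean space $W_0$. For example, take $W_0=(\RR^2)^{\otimes n}$ and
\[\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I^{\otimes(n-j)}.\]
Let $(\varepsilon_{sj})$ be a Hadamard matrix of order $m$. Put $U=W_0^{\oplus m}$, and let the $j$-th basis vector of $\RR^n$ act by $\Gamma_j=\bigoplus_{s=1}^m\varepsilon_{sj}\gamma_j$. The $\Gamma_j$ are again anticommuting symmetric involutions, which gives \eqref{clifford}.

Let $W$ be the diagonal. For $w=(z,\dots,z)$ and $w'=(z',\dots,z')$,
\[\bangle{\Gamma_iw,\Gamma_jw'}=\sum_s\varepsilon_{si}\varepsilon_{sj}\bangle{\gamma_iz,\gamma_jz'}=m\delta_{ij}\bangle{z,z'}=\delta_{ij}\bangle{w,w'}.\qedhere\]
\end{proof}

Unit vectors act by isometries. By \eqref{isometry}, the map $a\otimes w\mapsto a\cdot w$ embeds $\RR^n\otimes W$ isometrically in $U$. We identify $\RR^n\otimes W$ with its image and call the orthogonal complement $U_0$.

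We also identify $1$-forms with vector fields, and let $e_1,\dots,e_{n-1}$ be a local orthonormal frame of $\Sigma$. A $W$-valued $1$-form $\omega$ is then the same thing as the $U$-valued function $\sum_ie_i\cdot\omega(e_i)$. The operators $S$, $\nabla$, $d$ and $\Div$ act on such forms componentwise in $W$. Every $\chi:\Sigma\to U$ has a pointwise orthogonal decomposition
\begin{equation}\label{decomposition}
\chi=\nu\cdot\varphi+\xi+\zeta,\qquad \varphi\in W,\quad\xi\in T\Sigma\otimes W,\quad\zeta\in U_0.
\end{equation}

For $U$-valued functions, $\partial_i$ denotes the ordinary derivative along $e_i$, and $\Delta$ and $J$ act componentwise. For a $W$-valued $1$-form, the Gauss formula reads
\begin{equation}\label{gauss}
\partial_i\omega=\nabla_i\omega+\nu\cdot A(e_i,\omega).
\end{equation}
Define
\[\cD\chi=\sum_ie_i\cdot\partial_i\chi.\]
This operator is elliptic by \eqref{clifford}.

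\begin{lemm}\label{calculation}
Let $\chi,\chi'$ be smooth $U$-valued functions, and let $\omega$ be a smooth closed $W$-valued $1$-form.
\begin{enumerate}
\item $\int\bangle{\cD\chi,\chi'}=-\int\bangle{\chi,\cD\chi'}$ if $\chi'$ has compact support.
\item $\cD(\nu\cdot\chi)=-\nu\cdot\cD\chi$.
\item $\nu\cdot J(\nu\cdot\chi)=2\cD^2\chi-\Delta\chi$.
\item $\cD\omega=\Div\omega-\nu\cdot S\omega$.
\item If also $\Div\omega=0$, then $J(\nu\cdot\omega)=-2\sum_{i<j}e_i\cdot e_j\cdot[S,\nabla\omega]_{ij}$. Here $\nabla\omega$ is viewed as a symmetric matrix with entries in $W$.
\end{enumerate}
\end{lemm}

\begin{proof}
We compute at a point where $\nabla e_i=0$, so that $\partial_ie_j=A_{ij}\nu$. Since $\tr S=0$, the vector field $\sum_i\bangle{e_i\cdot\chi,\chi'}e_i$ has divergence $\bangle{\cD\chi,\chi'}+\bangle{\chi,\cD\chi'}$. This gives (1). Next, $\sum_ie_i\cdot Se_i\cdot\chi=(\tr S)\chi=0$ and $\nu$ anticommutes with each $e_i$, which gives (2).

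For (3), we have
\[\cD^2\chi=\Delta\chi+\sum_{i,j}A_{ij}\,e_i\cdot\nu\cdot\partial_j\chi=\Delta\chi-\nu\cdot\sum_jSe_j\cdot\partial_j\chi.\]
Since $J\nu=0$,
\begin{equation}\label{Jnu}
J(\nu\cdot\chi)=\nu\cdot\Delta\chi-2\sum_jSe_j\cdot\partial_j\chi.
\end{equation}
Multiplying \eqref{Jnu} by $\nu$ and comparing the two formulas proves (3).

Statement (4) follows from \eqref{gauss}, \eqref{clifford} and the symmetry of $\nabla\omega$.

For (5), differentiate \eqref{gauss}. Bochner's formula $\sum_i\nabla_i\nabla_i\omega=-S^2\omega$ and the Codazzi equation $\Div A=0$ give $\Delta\omega=-2S^2\omega+2\nu\cdot\bangle{A,\nabla\omega}$. Also
\[\sum_jSe_j\cdot\partial_j\omega=\bangle{A,\nabla\omega}+\sum_{i<j}e_i\cdot e_j\cdot[S,\nabla\omega]_{ij}-\nu\cdot S^2\omega.\]
Now substitute both formulas in \eqref{Jnu}.
\end{proof}

\begin{prop}
Let $\chi\in\cB\otimes U$, and let $\xi$ be as in \eqref{decomposition}. Then
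\begin{align}
Q(\nu\cdot\chi,\nu\cdot\chi)&=\int_\Sigma2|\cD\chi|^2-|\partial\chi|^2,\label{Qidentity}\\
\int_\Sigma|\nabla\xi|^2&=\int_\Sigma|d\xi|^2+|\Div\xi|^2+|S\xi|^2.\label{bochner}
\end{align}
\end{prop}

\begin{proof}
All terms are continuous on $\cB\otimes U$, so we may assume that $\chi$ is smooth and locally constant outside a compact set. Then $\partial\chi$ and $\cD\chi$ have compact support, and $\partial(\nu\cdot\chi)=O(|A|)$ on the ends. Hence $Q(\nu\cdot\chi,\nu\cdot\chi)=-\int\bangle{\chi,\nu\cdot J(\nu\cdot\chi)}$, and \eqref{Qidentity} follows from parts (1) and (3) of Lemma \ref{calculation}.

Formula \eqref{bochner} is the integrated Bochner formula with $\Ric=-S^2$. Its boundary term is $O(|\xi||\nabla\xi|)=O(|A|)$, because far out on each end $\xi$ is the tangential part of a constant.
\end{proof}

\section{Proof of the main theorem}

Using the decomposition \eqref{decomposition}, define
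\[L\chi=\cD\chi+\nu\cdot S\xi,\qquad \cE=\{\chi\in\cB\otimes U:\ \varphi\in\cB_0\otimes W\}.\]
Thus $\chi\in\cE$ exactly when its limit on each $E_\alpha$ is orthogonal to $\nu_\alpha\cdot W$. So $\cE$ contains $\cB_0\otimes U$ with codimension $k(m-1)\dim W$. We regard $L$ as a bounded operator $\cE\to L^2\otimes U$. Its kernel will supply the test functions, and the topology of $\Sigma$ will enter through its cokernel.

Let $\sZ$ be the $L^2$ closure of the smooth closed $1$-forms with compact support. It contains the closed subspace $d\cB_0$. Let $\sH$ be the orthogonal complement of $d\cB_0$ in $\sZ$. This is a space of $L^2$ harmonic $1$-forms, and the next lemma is a version of \cite[Proposition 4.1]{Li}.

\begin{lemm}\label{forms}
$\dim\sH\ge\ell$.
\end{lemm}

\begin{proof}
Suppose that a smooth compactly supported form equals $df$ with $f\in\cB_0$. Then $f$ is smooth, constant far out on each end, and in $L^{2^*}$. So $f$ has compact support. Therefore $H^1_c(\Sigma;\RR)$ injects into $\sZ/d\cB_0\cong\sH$. The exact sequence of $\bar\Sigma$ relative to its $k$ punctures,
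\[0\to\RR\to\RR^k\to H^1_c(\Sigma;\RR)\to H^1(\bar\Sigma;\RR)\to0,\]
shows that $\dim H_c^1(\Sigma;\RR)=\ell$.
\end{proof}

\begin{lemm}\label{adjoint}
For $\chi\in\cE$ and $\omega\in\sZ\otimes W$,
\[\int_\Sigma\bangle{L\chi,\nu\cdot\omega}=-\int_\Sigma\bangle{d\varphi,\omega}.\]
\end{lemm}

\begin{proof}
By continuity we may assume that $\omega$ is smooth, closed and compactly supported, and that $\chi$ is smooth. Parts (1), (2) and (4) of Lemma \ref{calculation} give
\[\int\bangle{\cD\chi,\nu\cdot\omega}=\int\bangle{\chi,\nu\cdot\cD\omega}=\int\bangle{\chi,\nu\cdot\Div\omega-S\omega}=\int\bangle{\varphi,\Div\omega}-\bangle{\xi,S\omega}.\]
The last term cancels against $\bangle{\nu\cdot S\xi,\nu\cdot\omega}=\bangle{\xi,S\omega}$.
\end{proof}

\begin{prop}\label{kernel}
The kernel of $L$ in $\cE$ is finite dimensional, and
\[\dim\ker L\ge\big(k(m-1)+\ell\big)\dim W.\]
\end{prop}

\begin{proof}
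By \eqref{Qidentity},
\begin{equation}\label{elliptic}
\int|\partial\chi|^2\le\int2|\cD\chi|^2+|A|^2|\chi|^2.
\end{equation}
Together with \eqref{compact}, this shows that $\cD:\cB_0\otimes U\to L^2\otimes U$ has finite dimensional kernel and closed range.

Let $\eta\in L^2\otimes U$ be orthogonal to the range. By Lemma \ref{calculation}(1) and ellipticity, $\eta$ is smooth and $\cD\eta=0$. Take an exhausting sequence of cutoff functions $\rho_j$ with $|\nabla\rho_j|\le1$. By \eqref{elliptic}, the sequence $\rho_j\eta$ is bounded in $\cB_0\otimes U$. Hence $\eta$ belongs to $\cB_0\otimes U$, and so to the kernel of $\cD$. It follows that $\cD$ is Fredholm, with nonnegative Fredholm index.

The difference $L-\cD$ is compact by \eqref{compact}. Enlarging the domain from $\cB_0\otimes U$ to $\cE$ raises the Fredholm index by the codimension. So $L:\cE\to L^2\otimes U$ has Fredholm index at least $k(m-1)\dim W$.

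Finally, $d\varphi\in d\cB_0\otimes W$ for every $\chi\in\cE$. By Lemma \ref{adjoint}, the range of $L$ is orthogonal to $\nu\cdot(\sH\otimes W)$. By Lemma \ref{forms}, the cokernel therefore has dimension at least $\ell\dim W$.
\end{proof}

\begin{prop}\label{negative}
Let $\chi\in\cE$ satisfy $L\chi=0$, and set $\psi=\nu\cdot\chi$. Then $\varphi=0$, the function $\psi$ takes values in $W^\perp\subset U$, and
\[Q(\psi,\psi)=-\int_\Sigma\left(|d\xi|^2+|\Div\xi|^2+|\partial\zeta|^2\right)\le0.\]
\end{prop}

\begin{proof}
Lemma \ref{adjoint} with $\omega=d\varphi$ gives $d\varphi=0$, so $\varphi=0$. For $w\in W$ we then have $\bangle{\psi,w}=\bangle{\chi,\nu\cdot w}=\bangle{\varphi,w}=0$.

The equation $L\chi=0$ gives $|\cD\chi|^2=|S\xi|^2$. By \eqref{gauss}, $|\partial\chi|^2=|\nabla\xi|^2+|S\xi|^2+|\partial\zeta|^2$. Thus \eqref{Qidentity} becomes
\[Q(\psi,\psi)=\int_\Sigma|S\xi|^2-|\nabla\xi|^2-|\partial\zeta|^2,\]
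and \eqref{bochner} finishes the proof.
\end{proof}

For a constant $c\in U$, let $\chi_c$ be its pointwise projection onto $(\nu\cdot W)^\perp$. The following description of the equality case is proved in the next section.

\begin{prop}\label{rigidity}
Let $\chi\in\cE$ satisfy $L\chi=0$. If $\psi=\nu\cdot\chi$ satisfies $Q(\psi,\psi)=0$ and $J\psi=0$, then $\chi=\chi_c$ for some $c\in U$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
By Proposition \ref{negative}, Lemma \ref{count} applies to $\cK=\nu\cdot\ker L$ and $V=W^\perp$. Here $\dim V=(m-1)\dim W$. An element of $\cK_0$ satisfies $Q(\psi,\psi)=0$ and $J\psi=0$, so Proposition \ref{rigidity} gives $\dim\cK_0\le\dim U=m\dim W$. Using Proposition \ref{kernel} and dividing by $\dim W$, we obtain
\[k(m-1)+\ell-m\le(m-1)\ind_\infty(\Sigma).\]
That is, $\ind_\infty(\Sigma)\ge k-1+\frac{\ell-1}{m-1}$, which is \eqref{extended}. Proposition \ref{compare} then gives \eqref{withp}. Theorem \ref{main} follows, since $\ell\ge1$ and $m\le2n-2$.
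\end{proof}

\begin{rema}\label{limit}
The proof applies to any pair $W\subset U$ satisfying \eqref{clifford} and \eqref{isometry}, with $\dim U/\dim W$ in place of $m$. By \eqref{isometry} this ratio is at least $n$. So Lemma \ref{module} is optimal when $n$ is the order of a Hadamard matrix, and asymptotically optimal in general.
\end{rema}

\section{Rigidity case}\label{secrigidity}

We prove Proposition \ref{rigidity} by examining the equation $J\psi=0$ to leading order on one end. We start with the resulting problem in flat space.

Let $\bar e_1,\dots,\bar e_{n-1}$ be an orthonormal basis of a hyperplane $\RR^{n-1}\subset\RR^n$, with coordinates $y$. Put $q=|y|^2$ and $\mu=(n-3)/2>0$.

\begin{lemm}\label{flat}
Let $R$ and $P$ be nonzero homogeneous harmonic polynomials on $\RR^{n-1}$, of degrees $l$ and $l'$, with values in $\RR$ and in $W$ respectively. Put $a=\mu+l$, $b=\mu+l'$, and
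\[v_0=Rq^{-a},\qquad u_0=Pq^{-b},\qquad\Omega=[D^2v_0,D^2u_0].\]
If $\sum_{i<j}\bar e_i\cdot\bar e_j\cdot\Omega_{ij}=0$ on $\RR^{n-1}\setminus\{0\}$, then $l'=l$ and $P=Rw$ for some $w\in W$.
\end{lemm}

\begin{proof}
We first show that $\Omega$ has harmonic entries. As a $2$-form, $\Omega=\sum_hd(\partial_hv_0)\wedge d(\partial_hu_0)$, so it is closed. Apply $\sum_h\bar e_h\cdot\partial_h$ to the hypothesis. The terms with three distinct indices cancel because $d\Omega=0$. What remains is $\sum_j\bar e_j\cdot\sum_i\partial_i\Omega_{ij}=0$. By \eqref{isometry}, $\sum_i\partial_i\Omega_{ij}=0$ for each $j$. So $\Omega$ is closed and coclosed, and its entries are harmonic.

Next we compute the most singular part of $\Omega$ along $\{q=0\}$. Write $y\odot z=yz^T+zy^T$ and $y\wedge z=yz^T-zy^T$. Up to a multiple of the identity matrix,
\[q^{a+2}D^2v_0=4a(a+1)R\,yy^T-2aq\,y\odot\nabla R+q^2D^2R,\]
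and similarly for $u_0$. Euler's identity gives
\begin{gather*}
[yy^T,y\odot\nabla P]=q\,y\wedge\nabla P,\qquad[yy^T,D^2P]=(l'-1)\,y\wedge\nabla P,\\
[y\odot\nabla R,y\odot\nabla P]=lR\,y\wedge\nabla P-l'P\,y\wedge\nabla R+q\,\nabla R\wedge\nabla P.
\end{gather*}
Hence $q^{a+b+4}\Omega$ is a polynomial divisible by $q^2$. Modulo $q^3$, the term $q^2R\,y\wedge\nabla P$ appears in it with coefficient
\[-8ab(a+1)+4a(a+1)(l'-1)+4abl=-2(n-1)\,a\,(a+b+1).\]
The term $q^2P\,y\wedge\nabla R$ is found by exchanging the two functions. Therefore $\Omega=q^{-s}\Pi$, where $s=a+b+2$, the entries of $\Pi$ are homogeneous polynomials of degree $l+l'$, and
\[\Pi\equiv-2(n-1)(a+b+1)\;y\wedge(aR\nabla P-bP\nabla R)\pmod q.\]
Since $s=n-1+l+l'$, the equation $\Delta(q^{-s}\Pi)=0$ reads $q\Delta\Pi+2s(n+1)\Pi=0$. So $q$ divides $\Pi$, and
\begin{equation}\label{cone}
y\wedge(aR\nabla P-bP\nabla R)=0\quad\text{on }\mathcal C=\{y\in\CC^{n-1}:q(y)=0\}.
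\end{equation}

Let $P_1$ be a nonzero scalar component of $P$. The polynomial $q$ is irreducible because $n-1\ge3$, and it divides no nonzero harmonic polynomial. So there is a point of $\mathcal C\setminus\{0\}$ at which $RP_1\ne0$. The tangent space of $\mathcal C$ at $y\neq 0$ is $\{z:\sum_i y_iz_i=0\}$. Thus, near that point, \eqref{cone} says that
\[a\,\frac{dP_1}{P_1}=b\,\frac{dR}{R}\quad\text{on }T\mathcal C.\]
Evaluating on the tangent vector $y$ gives $al'=bl$, that is, $\mu l'=\mu l$. So $l'=l$ and $a=b$, and $P_1/R$ equals a constant $t$ on an open subset of $\mathcal C$. The harmonic polynomial $P_1-tR$ is then divisible by $q$, hence zero. This applies to every nonzero component of $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
The function $\chi$ is smooth by ellipticity. By Proposition \ref{negative} it satisfies
\begin{equation}\label{system}
\varphi=0,\qquad d\xi=0,\qquad\Div\xi=0,\qquad\partial\zeta=0,\qquad J(\nu\cdot\chi)=0.
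\end{equation}
Every $\chi_c$ also satisfies \eqref{system}. Indeed, its tangential part is the differential of a $W$-valued linear function, and $\nu\cdot\chi_c$ depends linearly on $\nu$.

Let $c$ be the limit of $\chi$ on $E_1$. Since $c\perp\nu_1\cdot W$, we have $\chi_c-c=O(r^{2-n})$ on $E_1$. After subtracting $\chi_c$, we may assume that $\chi$ solves \eqref{system} and lies in $L^{2^*}(E_1)$. Then $\zeta=0$, so $\chi=\xi$. Interior estimates on balls of radius $r/2$ give $|\xi|=O(r^{-(n-3)/2})=O(r^{-1/2})$ on $E_1$. This end is simply connected, so $\xi=du$ on $E_1$ for a harmonic function $u:E_1\to W$ with $u=O(r^{1/2})$.

The height function $v=v_1$ is harmonic too. It is not constant, since $\Sigma$ is analytic and not flat. Suppose that $u$ is not constant. By Lemma \ref{expansion}, up to additive constants, $v$ and $u$ have nonzero leading terms $v_0$ and $u_0$ of the form considered in Lemma \ref{flat}. Orthonormalizing the coordinate frame of the graph gives a frame with $e_i\to\bar e_i$ at infinity. In this frame
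\[S=D^2v_0+o(r^{1-n-l}),\qquad\nabla\xi=D^2u_0+o(r^{1-n-l'}).\]
By Lemma \ref{calculation}(5) and homogeneity, the hypothesis of Lemma \ref{flat} holds. So $l'=l$ and $u_0=v_0w$ for some $w\in W$.

Now $\chi-\chi_{\nu_1\cdot w}$ solves \eqref{system} and equals $d(u-vw)$ on $E_1$. If $u-vw$ were not constant, its leading term would have $l'>l$, while the argument just given forces $l'=l$. So $\chi=\chi_{\nu_1\cdot w}$ on $E_1$. This also holds, with $w=0$, when $u$ is constant. Closed and coclosed forms on $\Sigma$ are analytic, so the equality holds everywhere.
\end{proof}

\section{Minimal hypersurfaces of index $1$}

We use two known results. First, a complete connected minimal hypersurface immersed in $\RR^n$ that is regular at infinity and has two ends is a catenoid \cite[Theorem 3]{Schoen}. Second, for $4\le n\le6$, a complete two-sided minimal hypersurface of finite index immersed in $\RR^n$ has finite total curvature (\cite{CL}, \cite{CLMS}, \cite{Mazet}; see \cite[Appendix A]{CG}).

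\begin{proof}[Proof of Theorem \ref{indexone}]
In both cases $\Sigma$ has finite total curvature, and it is not flat because it is unstable. Theorem \ref{main} gives $\ends+b_1(\bar\Sigma)\le2$, and Proposition \ref{compare} gives $\ends\ge2$. So $\Sigma$ has two ends, and Schoen's theorem applies.
\end{proof}

\section{Total curvature and higher Betti numbers for $n\le6$}

In this section we prove Theorem \ref{total}. We may assume that $\Sigma$ is not flat. As recalled above, $\cT=\int_\Sigma|A|^{n-1}$ is finite.

The first inequality of the theorem is of Chern--Lashof type. Zhou \cite[Theorem 1.1 and Section 2]{Zhou} proved $\sum_{i\ge1}b_i(\Sigma;\ZZ_2)\le C(n)\cT$ for all complete connected minimal immersions of dimension at least $3$ with finite total curvature. The last inequality follows from Theorem \ref{main}, which gives $k\le7\ind(\Sigma)-5$ for the number $k$ of ends.

It remains to prove $\cT\le Ck\ind(\Sigma)$. Below, $C$ denotes absolute constants. We localize the test function of Schoen--Simon--Yau \cite{SSY}.

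On $\Sigma'=\{A\ne0\}$, Simons' inequality in the form given in \cite{SSY} is
\[|A|\Delta|A|+|A|^4\ge\tfrac2{n-1}|\nabla|A||^2.\]
So $g=|A|^{(n-3)/(n-1)}$ satisfies $\Delta g\ge-\frac{n-3}{n-1}|A|^2g$. Multiply by $(g^{n-2}-\epsilon)_+$, which has compact support in $\Sigma'$, integrate by parts, and let $\epsilon\to0$. For $f=g^{(n-1)/2}=|A|^{(n-3)/2}$ we get
\begin{equation}\label{ssy}
\int_{\Sigma'}|\nabla f|^2\le\frac{(n-1)(n-3)}{4(n-2)}\,\cT\le\frac{15}{16}\,\cT,\qquad\int_{\Sigma'}|A|^2f^2=\cT.
\end{equation}

Fix $\rho\in C_c^\infty(-1,1)$ with $\sum_{j\in\ZZ}\rho(t-j)^2=1$. For $K\ge1$, $j\in\ZZ$ and $z\in\ZZ^n$, put $R_j=Ke^{-K(j-1)}$ and
\[\rho_{j,z}=\rho\Big(\frac{\log|A|}{K}-j\Big)\prod_{i=1}^n\rho\Big(\frac{x_i}{R_j}-z_i\Big)\in C_c^\infty(\Sigma').\]
On the support of $\rho_{j,z}$ we have $K\le|A|R_j\le Ke^{2K}$. Hence, on $\Sigma'$,
\[\sum_{j,z}\rho_{j,z}^2=1,\qquad\sum_{j,z}|\nabla\rho_{j,z}|^2\le CK^{-2}\left(|\nabla\log f|^2+|A|^2\right).\]
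Fix $K$ to be a large absolute constant. Then \eqref{ssy} gives
\[\sum_{j,z}Q(\rho_{j,z}f,\rho_{j,z}f)=\int_{\Sigma'}|\nabla f|^2-|A|^2f^2+f^2\sum_{j,z}|\nabla\rho_{j,z}|^2\le-\frac{\cT}{32}.\]

By the monotonicity formula, the volume of $\Sigma$ in any ball of radius $R$ is at most $CkR^{n-1}$. So every term of the sum satisfies
\[Q(\rho_{j,z}f,\rho_{j,z}f)\ge-\int_{\{\rho_{j,z}\ne0\}}|A|^{n-1}\ge-Ck.\]
It follows that at least $\cT/(32Ck)$ terms are negative. Distinct indices $(j,z)$ that are congruent modulo $2$ give functions with disjoint supports. There are $2^{n+1}$ congruence classes, so $\ind(\Sigma)\ge2^{-n-1}\cT/(32Ck)$. This proves Theorem \ref{total}. \qed

\appendix
\section{Harmonic functions on an end}

The following expansion is of a standard type. We include the proof because Section \ref{secrigidity} needs the leading term to be nonzero.

\begin{lemm}\label{expansion}
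Let $E$ be an end of $\Sigma$, written as the graph of a function $v$ as in \eqref{graph}. Let $u=O(r^{1/2})$ be a nonconstant harmonic function on $E$ with values in a finite dimensional space. Then there are a constant $u_\infty$ and a nonzero homogeneous harmonic polynomial $P$, of some degree $l\ge0$, such that
\[u=u_\infty+P(y)\,r^{3-n-2l}+O_*(r^{3-n-l-1/2}).\]
\end{lemm}

\begin{proof}
The coordinates $y_i$ are harmonic on $E$. So the equation for $u$ is $g^{ij}\partial_i\partial_ju=0$, with $g^{ij}=\delta^{ij}+O_*(r^{4-2n})$. Write $\Delta_0$ for the flat Laplacian.

Suppose that a solution is $O(r^s)$, with $s\in\ZZ+\frac12$. Rescaled Schauder estimates give $u=O_*(r^s)$, and hence $\Delta_0u=O_*(r^{s-3})$. Since $s-1$ is not an integer, the equation $\Delta_0u'=\Delta_0u$ has a solution $u'=O_*(r^{s-1})$ near infinity, see \cite{Meyers}. Expanding $u-u'$ in spherical harmonics, we find
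\[u=u_0+O_*(r^{s-1}),\]
where $\Delta_0u_0=0$ and $u_0$ is homogeneous of degree $s-\frac12$, possibly zero.

For $s=\frac12$ the function $u_0$ is a constant $u_\infty$. Subtract it, and repeat the argument with $s=-\frac12,-\frac32,\dots$. A homogeneous harmonic function of negative degree has the form $Pr^{3-n-2l}$. So the first nonzero $u_0$ gives the lemma.

If there is none, then $u-u_\infty$ and its derivatives decay faster than every power of $r$. The Kelvin transform $\tilde u(z)=|z|^{3-n}(u-u_\infty)(z/|z|^2)$ then extends smoothly to $z=0$ and vanishes there to infinite order. It solves
\[(\delta^{ij}+b^{ij})\partial_i\partial_j\tilde u+b^i\partial_i\tilde u+b\tilde u=0,\]
where $D^hb^{ij}=O(|z|^{2n-4-h})$ for all $h\ge 0$, $b^i=O(|z|^{2n-5})$ and $b=O(|z|^{2n-6})$. Since $n\ge4$, the leading coefficients are $C^3$ and the others are bounded. By Aronszajn's theorem \cite{Aronszajn}, a solution of such an elliptic equation with a zero of infinite order vanishes identically. So $u$ is constant, a contradiction.
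\end{proof}

\begin{thebibliography}{CLMS24}

\bibitem[And84]{Anderson} M. T. Anderson, \emph{The compactification of a minimal submanifold in Euclidean space by the Gauss map}, IHES preprint, 1984.

\bibitem[Aro57]{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957).

\bibitem[CG26]{CG} O. Chodosh and M. Gianocca, \emph{Minimal hypersurfaces of Morse index one}, arXiv:2607.27444.

\bibitem[CKM17]{CKM} O. Chodosh, D. Ketover and D. Maximo, \emph{Minimal hypersurfaces with bounded index}, Invent. Math. \textbf{209} (2017).

\bibitem[CL24]{CL} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\RR^4$}, Acta Math. \textbf{233} (2024).

\bibitem[CLMS24]{CLMS} O. Chodosh, C. Li, P. Minter and D. Stryker, \emph{Stable minimal hypersurfaces in $\RR^5$}, arXiv:2401.01492.

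\bibitem[CM23]{CM} O. Chodosh and D. Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. \textbf{123} (2023).

\bibitem[FC85]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[KTR05]{KT} H. Kharaghani and B. Tayfeh-Rezaie, \emph{A Hadamard matrix of order 428}, J. Combin. Des. \textbf{13} (2005).

\bibitem[Li17]{Li} C. Li, \emph{Index and topology of minimal hypersurfaces in $\RR^n$}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1605.09693.

\bibitem[Li26]{JLi} J. Li, \emph{Catenoid-sharp index-topology estimates for minimal hypersurfaces}, arXiv:2609.03424.

\bibitem[Maz24]{Mazet} L. Mazet, \emph{Stable minimal hypersurfaces in $\RR^6$}, arXiv:2405.14676.

\bibitem[Mey63]{Meyers} N. Meyers, \emph{An expansion about infinity for solutions of linear elliptic equations}, J. Math. Mech. \textbf{12} (1963).

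\bibitem[MS73]{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\RR^n$}, Comm. Pure Appl. Math. \textbf{26} (1973).

\bibitem[Pal33]{Paley} R. E. A. C. Paley, \emph{On orthogonal matrices}, J. Math. and Phys. \textbf{12} (1933).

\bibitem[Ros06]{Ros} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006).

\bibitem[Sav10]{Savo} A. Savo, \emph{Index bounds for minimal hypersurfaces of the sphere}, Indiana Univ. Math. J. \textbf{59} (2010).

\bibitem[Sch83]{Schoen} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983).

\bibitem[SSY75]{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975).

\bibitem[Son23]{Song} A. Song, \emph{Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces}, Duke Math. J. \textbf{172} (2023).

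\bibitem[TZ09]{TZ} L.-F. Tam and D. Zhou, \emph{Stability properties for the higher dimensional catenoid in $\RR^{n+1}$}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem[Tys89]{Tysk} J. Tysk, \emph{Finiteness of index and total scalar curvature for minimal hypersurfaces}, Proc. Amer. Math. Soc. \textbf{105} (1989).

\bibitem[Wit81]{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981).

\bibitem[Zho26]{Zhou} J. Zhou, \emph{Sharp signature-weighted total-curvature bounds for complete minimal submanifolds}, arXiv:2611.30857.

\end{thebibliography}

\end{document}
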